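# On the refocusing of light at the causal boundary and the failure of conformal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In anti-de Sitter spacetime, all the light rays leaving a point of infinity meet again at its antipode. Whether this property determines the conformal structure is a Lorentzian form of the rigidity problems of Blaschke and Michel. Affirmative answers are known under time independence or an energy condition. We show that the general answer is negative in every dimension $n\ge3$. Light rays are labelled by boundary points, and the metric is recovered from the labels. The work has two parts:

(I) A linear equation yields explicit metrics on $\mathbb R\times S^{n-1}$, depending on an arbitrary function, in which every light cone refocuses at a single event. Apart from a finite-dimensional family, they are not conformally flat.

(II) A nonlinear gluing problem yields real-analytic examples which agree with the Einstein static universe to any prescribed finite order along the equator. So no finite order of fall-off restores the rigidity of anti-de Sitter spacetime.

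The analogous statements for de Sitter and Minkowski spacetimes also fail.

**Contents.** 1. Presentation of the results. 2. Preliminaries. 3. Horizon labels: explicit wiedersehen spacetimes. 4. Refocusing vs fall-off at infinity.

## 1. Presentation of the results

In Riemannian geometry, perfect refocusing is rigid. A closed manifold in which the cut locus of every point is a single point is a round sphere. This is the wiedersehen conjecture of Blaschke, proved by Green [Gr] for surfaces and by Berger, Kazdan, Weinstein and Yang in general [Be, Y]. The hemisphere has a similar characterization by its geodesic chords [Mi, Ba].

The Lorentzian counterpart concerns light rays, so it belongs to conformal geometry. Anti-de Sitter spacetime (AdS) is the borderline case of the results on gravitational time delay [GW] and of the causal approach to positive mass [PSW]. This leads to the following problem.

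> *Suppose that, in an asymptotically AdS spacetime, all the null geodesics from each point of conformal infinity arrive at the antipodal point. Must the spacetime be conformal to AdS?*

Under the null energy condition, rigidity follows from classical focusing arguments (see Remark 4.6, and [Ga] for stronger results). Without energy conditions, Paternain and Woolgar [PW] have recently obtained rigidity for time-independent metrics; the static case is their Proposition 3.5. The de Sitter analogue has been proved for conformally stationary spacetimes [dS, Th. 1.5]. To our knowledge, the time-dependent AdS problem has remained open.

Some flexibility is known in low dimensions. Guillemin [Gu] studied deformations of compactified $2+1$ Minkowski space with periodic light rays. LeBrun and Mason [LM2] constructed three-dimensional Einstein–Weyl spaces in which light refocuses between spacelike boundaries. Mounoud and Suhr [MS] found Lorentzian Möbius strips of non-constant curvature, with a Killing field, all of whose spacelike geodesics are closed.

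We answer the question negatively in all dimensions. The simplest example is the real-analytic metric on $\mathbb R\times S^{n-1}$

$$
g=\big(1+\varepsilon\cos\chi\cos(2t-\chi)\big)\big(1+\varepsilon\cos\chi\cos(2t+\chi)\big)(-dt^2+d\chi^2)+\cos^2\!\chi\,d\omega^2, \tag{1.1}
$$

where $0<|\varepsilon|<1$, $\chi$ is the latitude and $d\omega^2$ is the round metric of $S^{n-2}$. It is not conformally flat. Nevertheless, the null cut locus of every event $(t,x)$ is the single event $(t+\pi,-x)$. Its northern half, rescaled conformally, is a counterexample to the problem.

One might blame the slow approach of this example to AdS at infinity. Our main result, Theorem 4.5, removes that objection. For every $k\geq 2$, it gives analytic counterexamples which agree with AdS to order $2k$ at infinity.

The problem can be phrased in the language of Flores, Herrera and Sánchez [FHS]. There, a point $p$ of a well-behaved conformal boundary is identified with an intrinsic pair $(P_p,F_p)$ of a past and a future set. In these terms, refocusing says that $F_p$ and the past set of the antipode of $p$ are complementary, with a common horizon. We use these pairs to describe the causal boundary of our examples. In the construction, each light ray is labelled by the ideal point on whose horizon it lies, and the metric is read off from the labels.

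The plan is as follows. Section 2 reduces the geometry to a Lorentzian surface. Section 3 states three conditions on a label (Defn. 3.1) and shows that they imply refocusing (Th. 3.3). It then computes the causal boundary (Prop. 3.4) and solves a linear ansatz (Th. 3.5). Section 4 treats the nonlinear problem, and its Appendix covers the de Sitter and Minkowski versions.

Two ideas are borrowed. The linear ansatz is a Lorentzian, trigonometric variant of Ward's construction of axially symmetric Einstein–Weyl spaces [W, C]. Gluing along a canonical transformation is the usual device of twistor theory and of dispersionless integrable systems [LM1, TT]. No result from these theories is needed below.

## 2. Preliminaries

### 2.1 Background on the causal boundary

We follow [FHS], which builds on [GKP, Sz, MR]. In a strongly causal spacetime, a *TIP* is the chronological past of a future-inextendible timelike curve, and a *TIF* is the dual notion. The common future $\uparrow\!P$ is the chronological future of the set of points lying in the future of every point of $P$. The common past $\downarrow\!F$ is defined dually.

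A TIP $P$ and a TIF $F$ are *S-related* if $F$ is a maximal indecomposable future set in $\uparrow\!P$, and dually for $P$ in $\downarrow\!F$. The *causal boundary* consists of the S-related pairs $(P,F)$, with unrelated terminal sets paired with $\emptyset$. Its chronology is

$$(P,F)\ll(P',F')\iff F\cap P'\neq\emptyset .$$

We use the following standard facts on globally hyperbolic spacetimes [O, Ch. 14]. The causal relation is closed. Each point of $\partial I^+(p)=J^+(p)\setminus I^+(p)$ other than $p$ lies on a null geodesic from $p$. A causal curve which is not a null pregeodesic has chronologically related endpoints.

Let $\mathbb E=\mathbb R\times S^{n-1}$, with $n\ge3$. Write a point of the sphere as $x=(\omega\cos\chi,\sin\chi)$, with $\omega\in S^{n-2}$ and $|\chi|\le\pi/2$. Put

$$z=\sin\chi,\qquad g_E=-dt^2+d\chi^2+\cos^2\!\chi\,d\omega^2,\qquad \sigma(t,x)=(t+\pi,-x).$$

AdS is $M=\{z>0\}$ with the metric $z^{-2}g_E$. Its conformal boundary is $\mathscr I=\{z=0\}$.

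**Definition 2.1.** A globally hyperbolic metric on $\mathbb E$ is *wiedersehen* if, for every $p$, all the null geodesics through $p$ pass through $\sigma(p)$, and $p\not\ll\sigma(p)$.

The second condition makes the null segments from $p$ to $\sigma(p)$ achronal. In particular, they contain no earlier conjugate point.

### 2.2 Some technicalities on spherical symmetry

**Definition 2.2.** A *profile* is a positive function

$$W(t,\chi)=1+(1-z^2)\,G(t,z^2),$$

where $G$ is smooth on $\mathbb R\times[0,1]$ and $\pi$-periodic in $t$, and where $f:=\sqrt{W(\cdot,0)}$ has mean value $1$. Its metric is

$$
g=W(-dt^2+d\chi^2)+\cos^2\!\chi\,d\omega^2=g_E+G\,\big(dz^2-(1-z^2)dt^2\big). \tag{2.1}
$$

The second expression shows that $g$ is smooth on $\mathbb E$, including the poles, and that it is analytic if $G$ is. Both $\sigma$ and the reflection $z\mapsto-z$ are isometries.

By periodicity, $W$ lies between two positive constants. So $g$ is globally hyperbolic, and $t$ takes every real value on each inextendible causal curve. Moreover, each vertical line $\mathbb R\times\{x\}$ meets both $I^+(p)$ and $I^-(p)$, for every $p$.

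Away from the poles, $g$ is conformal to the product $\gamma+d\omega^2$, where

$$\gamma=\frac{W}{\cos^2\chi}(-dt^2+d\chi^2)\qquad\text{on}\quad\Sigma=\mathbb R\times(-\pi/2,\pi/2).$$

We call $\{\chi=0\}\subset\Sigma$ the *equator*. It is a geodesic, being fixed by the reflection. The Gauss curvature of $\gamma$ is

$$
K=\frac1W\Big(\frac{\cos^2\chi}{2}\,(\partial_t^2-\partial_\chi^2)\log W-1\Big). \tag{2.2}
$$

**Lemma 2.3.**

(i) A null geodesic of $g$ is either *radial*, and then it is a null pregeodesic of $g_E$, or it avoids the poles. In the second case it can be parametrized as $(c(\tau),\omega(\tau))$, where $c$ is a unit timelike geodesic of $\gamma$ and $\omega$ is a unit speed great circle.

(ii) The function $t$ takes every real value on each inextendible timelike geodesic of $\gamma$.

(iii) If $g$ is conformally flat over a connected open subset of $\Sigma$, then $K$ is constant there.

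*Proof.* (i) The rotations of $S^{n-2}$ give a conserved angular momentum. If it vanishes, the geodesic lies in a totally geodesic cylinder $\mathbb R\times(\text{meridian circle})$, on which $g$ and $g_E$ are conformal. Otherwise it misses the poles, where the rotation fields vanish, and it is a null pregeodesic of $\gamma+d\omega^2$.

(ii) Lift the geodesic as in (i). The inextendible null geodesic containing the lift never meets the poles, so it coincides with the lift.

(iii) For $n\ge4$, the Weyl tensor of $\gamma+d\omega^2$ vanishes exactly where $K=-1$. For $n=3$, its Cotton tensor vanishes exactly where $dK=0$. ∎

## 3. Horizon labels: explicit wiedersehen spacetimes

### 3.1 Conditions on a label

Put $u=t-\chi$, $v=t+\chi$ and $\Sigma^+=\{0<\chi<\pi/2\}$. Suppose that $\gamma=-ab\,du\,dv$ with $a,b>0$. The future unit timelike vectors $V$, and the covectors $\vartheta=-\gamma(V,\cdot)$, are then

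$$
V=\frac1{a\mu}\,\partial_u+\frac\mu b\,\partial_v,\qquad \vartheta=\tfrac12\big(a\mu\,du+b\mu^{-1}dv\big),\qquad \mu>0. \tag{3.1}
$$

In AdS, the horizon of the TIP of $(s,\omega_0)\in\mathscr I$ is given by

$$\operatorname{dist}(\omega,\omega_0)=S_s,\qquad\text{where}\quad\cos S_s=\frac{\cos(s-t)}{\cos\chi}.$$

On the triangle $T_s=\{s-\pi<u<v<s\}$, one finds that $-dS_s$ is the covector (3.1) with

$$
a=b=\frac1{\cos\chi},\qquad \mu^2=\frac{\sin(s-v)}{\sin(s-u)}. \tag{3.2}
$$

So each unit timelike vector of $\Sigma^+$ determines the time $s$ of an ideal point. We isolate the properties of this assignment.

**Definition 3.1.** A *horizon label* for a profile is a function $s$ on the future unit timelike vectors of $\Sigma^+$ such that:

(L1) $s$ is constant along the geodesics of $\Sigma^+$.

(L2) $v<s<u+\pi$.

(L3) If $V_j$ converges to a unit vector $V$ at $(t,0)$, then $s(V_j)\to t$ when $d\chi(V)<0$, and $s(V_j)\to t+\pi$ when $d\chi(V)>0$.

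When $a=b$ on the equator, $d\chi(V)$ has the sign of $\mu-1$ there. So (L3) will follow from the next observation.

**Lemma 3.2.** For $\alpha<\beta<y<\alpha+\pi$, define $\mu>0$ by $\mu^2=\sin(y-\beta)/\sin(y-\alpha)$. Then $y\mapsto\mu$ is an increasing diffeomorphism onto $(0,\infty)$. If $\alpha,\beta\to t$ and $\mu\to\mu_0$, then $y\to t$ when $\mu_0<1$, and $y\to t+\pi$ when $\mu_0>1$.

*Proof.* The first claim follows from

$$\partial_y\log\mu^2=\frac{\sin(\beta-\alpha)}{\sin(y-\alpha)\sin(y-\beta)}>0$$

and the limits at the two ends. If $y$ accumulates in $(t,t+\pi)$, then $\mu_0=1$. Otherwise the end is determined by monotonicity, because $\mu=1$ at the midpoint of $(\beta,\alpha+\pi)$. ∎

### 3.2 From labels to refocusing

**Theorem 3.3.** If a profile admits a horizon label, then its metric $g$ is wiedersehen. Moreover, every null geodesic not contained in $\mathscr I$ crosses $\mathscr I$ transversally, and consecutive crossings are related by $\sigma$.

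*Proof.* *Crossings.* Let $c$ be an inextendible unit timelike geodesic of $\Sigma$, other than the equator. It can only meet the equator transversally. Consider a maximal piece of $c$ in $\Sigma^+$, with label $s$. By (L2), this piece lies in $T_s$, where $t$ is bounded. By Lemma 2.3(ii), it has two endpoints on the equator. By (L3), their times are $s-\pi$ and $s$.

The same holds in $\{\chi<0\}$, by reflection. Hence $c$ meets the equator, and consecutive crossings are separated by the time $\pi$.

*Lengths and directions.* Let $c_{s,r}$ be the unit geodesic leaving $(s,0)$ with hyperbolic angle $r\in\mathbb R$ relative to the equator. Follow it until $t=s+\pi$. It ends at $(s+\pi,0)$, with some angle $r'$, and its length $\ell(s,r)$ is smooth.

The endpoints do not depend on $r$, so the first variation formula gives $\partial_r\ell=0$. Therefore

$$\ell(s,r)=\ell(s,0)=\int_s^{s+\pi}f\,dt=\pi .$$

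A second application of the formula gives

$$0=\partial_s\ell=f(s+\pi)\cosh r'-f(s)\cosh r .$$

The geodesic returns from the side into which it departed, so $r'=-r$. Now $\sigma$ acts on $\Sigma$ as the isometry $(t,\chi)\mapsto(t+\pi,-\chi)$. By uniqueness of geodesics,

$$
c(\tau+\pi)=\sigma(c(\tau)). \tag{3.3}
$$

This also holds for the equator.

*Refocusing.* A unit speed great circle satisfies $\omega(\tau+\pi)=-\omega(\tau)$. So (3.3) shows that every non-radial null geodesic is $\sigma$-invariant. The radial ones are $\sigma$-invariant because they are null pregeodesics of $g_E$. The assertion on crossings follows too.

*Achronality.* Suppose that $p=(t_0,x)\ll\sigma(p)$. Let $(t_1,-x)$ be the lowest point of $J^+(p)$ on the vertical line over $-x$. Then $t_1<t_0+\pi$, and this point lies on a null geodesic from $p$.

A radial geodesic needs the time $\pi$ to reach $-x$. A non-radial one needs $\tau\ge\pi$ to carry $\omega$ to $-\omega$, and then $t\ge t_0+\pi$ by (3.3). Both cases are contradictory. ∎

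Next we compute the causal boundary of $M=\{z>0\}$. For $p\in\mathscr I$, put $P_p=I^-(p)\cap M$ and $F_p=I^+(p)\cap M$, where $I^\pm$ are taken in $(\mathbb E,g)$. Part (i) below is an identification of the kind studied in [FHS, Sect. 4]. Here the reflection allows a short direct proof.

**Proposition 3.4.** Under the hypothesis of Theorem 3.3:

(i) The causal boundary of $M$ consists of $(M,\emptyset)$, $(\emptyset,M)$ and the pairs $(P_p,F_p)$, $p\in\mathscr I$.

(ii) $(P_p,F_p)\ll(P_{p'},F_{p'})$ if and only if $p\ll p'$ in the Einstein cylinder $(\mathscr I,-f^2dt^2+d\omega^2)$.

(iii) $M$ is the disjoint union of $F_p$, $P_{\sigma(p)}$ and their common boundary in $M$.

*Proof.* (iii) Let $C_p$ be the union of the null segments from $p$ to $\sigma(p)$. They are achronal. After $\sigma(p)$ each one enters $I^+(p)$, because distinct geodesics meet there. So $\partial I^+(p)=C_p$ and, dually, $\partial I^-(\sigma(p))=C_p$. Each vertical line meets $C_p$ exactly once. Its points above $C_p$ lie in $I^+(p)$, and those below lie in $I^-(\sigma(p))$. Now intersect with $M$.

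(i) Consider a timelike curve of $\mathbb E$ with endpoints in $\overline M$. After a small perturbation, it meets $\mathscr I$ finitely many times. Reflect its parts in $\{z<0\}$, and then push its interior slightly into $M$. This shows that the chronology of $M$ is induced from $\mathbb E$.

A future-inextendible timelike curve of $M$ either has $t\to\infty$ or ends at some $p\in\mathscr I$. Its past is $M$ or $P_p$, respectively, and the dual statement holds too. Closedness of the causal relation gives $\uparrow\!P_p=F_p$ and $\downarrow\!F_p=P_p$, while $\uparrow\!M=\downarrow\!M=\emptyset$. This determines the S-related pairs.

(ii) By the reflection argument, $F_p\cap P_{p'}\ne\emptyset$ if and only if $p\ll p'$ in $\mathbb E$. Since $\mathscr I$ is totally geodesic, its own null segments from $p$ to $\sigma(p)$ lie in $C_p$. They meet every vertical line of $\mathscr I$. So both chronological futures of $p$ cut out the same subset of $\mathscr I$. ∎

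As $f$ has mean $1$, the time $\int f\,dt$ turns $\mathscr I$ into the standard cylinder and $\sigma$ into its standard antipodal map. Thus $M$ has the same causal boundary as AdS, with the same chronology and the same pairing of horizons.

### 3.3 A linear family

We keep the formula for $\mu$ in (3.2), but let $a$ and $b$ be free. Write $\vartheta_s$ for the resulting one-form on $T_s$. If it is closed, it defines a new family of horizons. The condition $\partial_v(a\mu)=\partial_u(b/\mu)$ reads

$$a_v\sin(s-v)-\tfrac a2\cos(s-v)=b_u\sin(s-u)-\tfrac b2\cos(s-u).$$

Both sides are linear in $(\cos s,\sin s)$, so it suffices to impose equality at $s=u$ and $s=v$:

$$2\sin2\chi\;a_v=b-a\cos2\chi,\qquad -2\sin2\chi\;b_u=a-b\cos2\chi .$$

Substitute

$$a=\frac A{\cos\chi}+\frac B{\sin\chi},\qquad b=\frac A{\cos\chi}-\frac B{\sin\chi}.$$

The system becomes $A_\chi=-\cot\chi\,B_t$ and $B_\chi=-\tan\chi\,A_t$. In the variable $\xi=\cos2\chi$, this is

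$$
2(1-\xi)A_\xi=B_t,\qquad 2(1+\xi)B_\xi=A_t. \tag{3.4}
$$

**Theorem 3.5.** Let $f$ be any smooth, positive, $\pi$-periodic function with mean $1$. There is a profile with $W(t,0)=f(t)^2$ which admits a horizon label. Its metric is therefore wiedersehen. It is not conformally flat on $M$ unless $1/f$ is a linear combination of $1$, $\cos2t$ and $\sin2t$.

*Proof.* Write $f=1+\operatorname{Re}\sum_{m\ge1}c_me^{2imt}$, and let $L_m=L_m(\xi)$ be the Legendre polynomials. Define

$$
A=1+\operatorname{Re}\sum_{m\ge1}c_me^{2imt}\,\frac{L_m+L_{m-1}}2,\qquad
B=\operatorname{Re}\sum_{m\ge1}ic_me^{2imt}\,\frac{L_m-L_{m-1}}2 .
$$

On $[-1,1]$, Markov's inequality gives $|L_m^{(j)}|\le m^{2j}$. So the series converge with all their derivatives on $\mathbb R\times[-1,1]$.

The classical identities $\xi L_m'-L_{m-1}'=mL_m$ and $L_m'-\xi L_{m-1}'=mL_{m-1}$ imply

$$(\xi\mp1)(L_m\pm L_{m-1})'=m(L_m\mp L_{m-1}).$$

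Hence (3.4) holds.

At $\xi=1$ we have $A=f$ and $B=0$, and at $\xi=-1$ we have $A=1$. Thus $B$ is divisible by $z^2$, and $A-1$ is divisible by $1-z^2$. Consequently

$$W=ab\cos^2\chi=A^2-B^2\cot^2\chi$$

has the form required in Definition 2.2. Also $a=b=f$ on the equator.

For positivity, we use the Mehler–Dirichlet formula

$$L_m(\cos2\chi)=\frac1\pi\int_{-\chi}^{\chi}\frac{e^{i(2m+1)\phi}\,d\phi}{\sqrt{\sin^2\chi-\sin^2\phi}},\qquad 0<\chi<\pi/2 .$$

It gives

$$a,\;b=\frac1{\pi\sin\chi\cos\chi}\int_{-\chi}^{\chi}\frac{f(t+\phi)\,\sin(\chi\mp\phi)}{\sqrt{\sin^2\chi-\sin^2\phi}}\,d\phi>0,$$

with the upper sign for $a$. So $W$ is a profile.

Label each unit vector by the unique $s\in(v,u+\pi)$ for which it is dual to $\vartheta_s$. As $\vartheta_s$ is closed and of unit length, its dual vector field is geodesic. This proves (L1). Condition (L2) holds by definition, and (L3) follows from Lemma 3.2.

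Finally, (3.4) gives $A=f+\frac14f''\chi^2+O(\chi^4)$ and $B=-\frac12f'\chi^2+O(\chi^4)$. Hence

$$W=f^2+\big(\tfrac12ff''-\tfrac14f'^2\big)\chi^2+O(\chi^4).$$

With $h=1/f$, formula (2.2) yields

$$K(t,0)=\tfrac14h'^2-\tfrac12hh''-h^2,\qquad \partial_tK(t,0)=-\tfrac12h\,(h'''+4h').$$

If $M$ is conformally flat, then $K$ is constant on $\Sigma^+$ by Lemma 2.3(iii). By continuity it is constant on the equator, so $h'''+4h'=0$. ∎

**Example 3.6.** For $f=1+\varepsilon\cos2t$, with $0<|\varepsilon|<1$, we obtain

$$A=1+\varepsilon\cos^2\!\chi\cos2t,\qquad B=\varepsilon\sin^2\!\chi\sin2t .$$

This is the metric (1.1). Here $G=2\varepsilon\cos2t+\varepsilon^2(\cos^22t-z^2)$, so the metric is analytic. It is not conformally flat, because $1/f$ is not a trigonometric polynomial.

Summing up, wiedersehen spacetimes are flexible in every dimension. However, the examples found so far already differ from the Einstein universe in their curvature along $\mathscr I$.

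## 4. Refocusing vs fall-off at infinity

To remove this difference, we let the label depend nonlinearly on the parameter of Lemma 3.2. Fix an integer $k\ge2$, and put

$$m=k+1,\qquad H(s,\zeta)=\varepsilon\,\zeta^ke^{-2ims},$$

where $\varepsilon$ is real and small.

### 4.1 The gluing problem

The events of $\Sigma$ will be parametrized by auxiliary variables $(\theta,\rho)$. Put

$$\alpha=\theta-\rho,\qquad\beta=\theta+\rho,\qquad q=\sin^2\rho .$$

For a complex variable $y$, put $w=y-\theta$ and $\lambda=e^{2iw}$. In the upper half-plane, define

$$
R=\tfrac i2e^{-iw}\sqrt{1-2(1-2q)\lambda+\lambda^2},\qquad \zeta_0=\frac{\sin w}{R}-1,
$$

where the root equals $1$ at $\lambda=0$. Then $R^2=\sin(y-\alpha)\sin(y-\beta)$. For $0<\rho<\pi/2$, the function $R$ extends holomorphically across the interval $(\beta,\alpha+\pi)$, and it is positive there. Expanding in $\lambda$,

$$
R=\tfrac i2e^{-iw}\big(1-(1-2q)\lambda+\cdots\big),\qquad \zeta_0=-2q\lambda\big(1+(2-3q)\lambda+\cdots\big). \tag{4.1}
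$$

Note that $\zeta_0=0$ when $q=0$.

Let $\mathcal A$ be the Banach algebra of series $\phi=\sum_{j\in\mathbb Z}c_je^{ijy}$ with

$$\|\phi\|=\sum_j|c_j|\max(e^{-j},e^{-2j})<\infty .$$

Its elements are holomorphic in the *band* $1<\operatorname{Im}y<2$. We call $j$ a *mode* of $\phi$ if $c_j\neq0$. The functions $R$, $R^{-1}$ and $\zeta_0$ belong to $\mathcal A$, and they depend analytically on $(\theta,q)$ near $\mathbb R\times[0,1]$. The modes of $R$ are odd and $\geq-1$. Those of $R^{-1}$ are odd and $\ge1$, and those of $\zeta_0$ are even and $\ge2$.

Define a bounded real-linear operator on $\mathcal A$ by

$$\Lambda\phi=\sum_{j<0}\big(c_je^{ijy}+\bar c_je^{-ijy}\big).$$

The function $\Lambda\phi$ is holomorphic in the *strip* $|\operatorname{Im}y|<2$ and real on $\mathbb R$. The difference $\phi-\Lambda\phi$ has no negative modes.

**Proposition 4.1.** For small $\varepsilon$, there are $X,Y,\zeta\in\mathcal A$, analytic in $(\varepsilon,\theta,q)$, with the following properties. Write

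$$s=y+X,\qquad\eta=Y/R,\qquad\tilde s=s+H_\zeta(s,\zeta).$$

(i) $X$ and $Y$ are holomorphic in the strip and real on $\mathbb R$. The modes of $X$ are even and those of $Y$ are odd. Under $\theta\mapsto\theta+\pi$, the function $X$ is unchanged and $Y$ changes sign.

(ii) In the band, $\eta=1+\zeta+H_s(s,\zeta)$. The modes of $\zeta$ are even and $\ge2$, and those of $\tilde s-y$ are even and $\ge0$.

(iii) $X$ is divisible by $\varepsilon q^{k-1}$, and $Y-\sin w$ is divisible by $\varepsilon q^k$.

*Proof.* On pairs $(X,\zeta)$ of elements of $\mathcal A$ with even modes, consider the equations

$$
X=-\Lambda(H_\zeta),\qquad \zeta=\zeta_0-R^{-1}(1-\Lambda)(RH_s), \tag{4.2}
$$

where the derivatives of $H$ are evaluated at $(y+X,\zeta)$. The right side is $(0,\zeta_0)$ plus $\varepsilon$ times a real-analytic map. That map and its derivative are bounded on bounded sets, uniformly in the parameters.

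For small $\varepsilon$, the right side is therefore a contraction of the closed unit ball about $(0,\zeta_0)$. Its fixed point is analytic in the parameters, by the implicit function theorem. Put

$$Y=\sin w+\Lambda(RH_s).$$

The shift $\theta\mapsto\theta+\pi$ only changes the signs of $R$ and $\sin w$, and it leaves (4.2) unchanged. This proves (i).

The identity in (ii) is the second equation of (4.2). The function $(1-\Lambda)(RH_s)$ has odd modes $\ge1$, as does $R^{-1}$. So the modes of $\zeta$ are even and $\geq2$. Also $\tilde s-y=(1-\Lambda)H_\zeta$, which completes (ii).

If $q=0$, then $(X,\zeta)=(0,0)$ solves (4.2), since $k\ge2$. By uniqueness, $\zeta$ is divisible by $q$. Now (iii) follows from the form of $H$. ∎

The transition in (ii) is canonical. In the band, differentiating in $y$ and in the parameters gives

$$
\eta\,ds-(1+\zeta)\,d\tilde s=d\big(H-(1+\zeta)H_\zeta\big),\qquad d\eta\wedge ds=d\zeta\wedge d\tilde s. \tag{4.3}
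$$

### 4.2 Recovering the metric

Define

$$
u=s(\alpha),\qquad v=s(\beta),\qquad a=-\frac{2Y(\alpha)}{\sin2\rho},\qquad b=\frac{2Y(\beta)}{\sin2\rho}, \tag{4.4}
$$

and put $t=(u+v)/2$, $\chi=(v-u)/2$. The map $(\theta,\rho)\mapsto(t,\chi)$ differs from the identity by an analytic, doubly periodic map of size $O(\varepsilon)$. For small $\varepsilon$, it is an analytic diffeomorphism of $\mathbb R^2$.

It commutes with the three maps

$$
\theta\mapsto\theta+\pi,\qquad\rho\mapsto-\rho,\qquad\rho\mapsto\pi-\rho. \tag{4.5}
$$

Indeed, the second one exchanges $\alpha$ and $\beta$, and the third one sends $(\alpha,\beta)$ to $(\beta-\pi,\alpha+\pi)$. In particular, $\{0<\rho<\pi/2\}$ corresponds to $\Sigma^+$.

**Proposition 4.2.** For small $\varepsilon$, the function $W=ab\cos^2\chi$ is an analytic profile, and $W=1+O(z^{2k})$.

*Proof.* Write $Y=\sin w+Y_1$. Then

$$
W=\Big(1-\frac{Y_1(\alpha)}{\sin\rho}\Big)\Big(1+\frac{Y_1(\beta)}{\sin\rho}\Big)\Big(\frac{\cos\chi}{\cos\rho}\Big)^2. \tag{4.6}
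$$

The first two factors are $a\cos\rho$ and $b\cos\rho$. They are analytic and equal to $1+O(\varepsilon)$, by Proposition 4.1(iii). The same is true of the last factor, because $\chi=\rho$ wherever $\cos\rho=0$. Thus $W$ is analytic and positive, and $a,b>0$ on $\Sigma^+$. On the equator, $a=b=1$.

By Proposition 4.1(i), $W$ is invariant under the maps (4.5). Being even in $\chi$ about both $0$ and $\pi/2$, it is an analytic function of $(t,z^2)$, with period $\pi$ in $t$.

We have $\chi-\rho=\frac12\big(X(\beta)-X(\alpha)\big)=O(\rho^{2k-1})$ and $Y_1(\beta)-Y_1(\alpha)=O(\rho^{2k+1})$. So (4.6) gives $W=1+O(z^{2k})$.

It remains to prove that $W=1$ at $\rho=\pi/2$. There $\beta=\alpha+\pi$, so $Y(\alpha)=-Y(\beta)$. Also $\partial_\rho q=0$, so $\partial_\rho\chi=s_y(\beta)$. Hence

$$W=\big(Y(\beta)\,s_y(\beta)\big)^2 .$$

Let $\Gamma$ be a horizontal segment of length $\pi$ in the band, oriented to the right. By (4.3) and Proposition 4.1(ii),

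$$\int_\Gamma\eta\,s_y\,dy=\int_\Gamma(1+\zeta)\,\tilde s_y\,dy=\pi .$$

At $q=1$ we have $R=i\cos w$. So the function $Ys_y/\cos w$ has integral $i\pi$ over $\Gamma$. This function is $\pi$-periodic and real on $\mathbb R$, so its integral over the conjugate segment is $-i\pi$. Modulo $\pi$, its only possible pole in the strip is $\beta$, with residue $-Y(\beta)s_y(\beta)$. The residue theorem gives $Y(\beta)s_y(\beta)=1$. ∎

### 4.3 The label and the curvature

**Proposition 4.3.** This profile admits a horizon label.

*Proof.* Let $0<\rho<\pi/2$ and $\beta<y<\alpha+\pi$, and put

$$\mu=\frac{\sin(y-\beta)}R,\qquad\text{so that}\qquad\mu^{-1}=\frac{\sin(y-\alpha)}R .$$

By Lemma 3.2 and (3.1), the variables $(\alpha,\beta,y)$ are coordinates on the bundle of future unit timelike vectors of $\Sigma^+$. The form $\vartheta$ is its tautological contact form. We claim that

$$
d\vartheta=d\eta\wedge ds. \tag{4.7}
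$$

Let $D$ be $\partial_\alpha$ or $\partial_\beta$, taken at fixed $y$, and put $J=D\eta\;s_y-\eta_y\,Ds$. Then

$$R^3J=R^2\,(DY\,s_y-Y_y\,Ds)-\tfrac12Y\big(D(R^2)\,s_y-(R^2)_y\,Ds\big).$$

So $R^3J$ is holomorphic in the strip and real on $\mathbb R$, and its modes are odd.

By (4.3), in the band it equals $R^3(D\zeta\;\tilde s_y-\zeta_y\,D\tilde s)$. The modes of this expression are $\ge-3+2=-1$. Reality then leaves only the modes $\pm1$. Thus $R^3J$ is determined by its values at $\alpha$ and $\beta$, where $R^2=0$:

$$R^3J(\alpha)=-\tfrac12Y(\alpha)\sin2\rho\;Du,\qquad R^3J(\beta)=\tfrac12Y(\beta)\sin2\rho\;Dv .$$

Here we used $Du=(s_yD\alpha+Ds)|_{y=\alpha}$, and the analogous formula for $Dv$. By (4.4),

$$R^3J=\frac{\sin2\rho}{4}\big(b\,Dv\,\sin(y-\alpha)-a\,Du\,\sin(y-\beta)\big).$$

On the other hand,

$$\partial_y\mu=\frac{\sin2\rho\,\sin(y-\beta)}{2R^3},\qquad \partial_y\mu^{-1}=-\frac{\sin2\rho\,\sin(y-\alpha)}{2R^3}.$$

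Therefore

$$d\vartheta(D,\partial_y)=-\partial_y\big(\vartheta(D)\big)=J=(d\eta\wedge ds)(D,\partial_y).$$

It follows that $d\vartheta-d\eta\wedge ds=\kappa\,d\alpha\wedge d\beta$ for some function $\kappa$. This form is closed, so $\kappa$ does not depend on $y$.

The formulas for $\eta$ and $\mu^{\pm1}$ show that $R^3\kappa$ extends holomorphically in $y$ to the strip. But $R^3$ has no holomorphic extension to $y=\beta$, since $R^2$ has a simple zero there. Hence $\kappa=0$, which proves (4.7).

The kernel of $d\vartheta$ is spanned by the geodesic spray. By (4.7), it is also $\ker d\eta\cap\ker ds$. So $s$ satisfies (L1).

For small $\varepsilon$, the function $s=y+X$ increases with $y$. This gives (L2). Finally, $X=0$ at $\rho=0$, so (L3) follows from Lemma 3.2. ∎

**Lemma 4.4.** For small $\varepsilon\ne0$, the curvature $K$ is not constant on $\Sigma^+$.

*Proof.* Let a dot denote $\partial_\varepsilon$ at $\varepsilon=0$. By (4.2),

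$$\dot X=-\Lambda\big(k\zeta_0^{k-1}e^{-2imy}\big),\qquad \dot Y=\Lambda\big(-2imR\zeta_0^ke^{-2imy}\big).$$

Since $m=k+1$, only the terms displayed in (4.1) contribute:

$$
\begin{aligned}
\dot X&=-2k(-2q)^{k-1}\big[\cos(2m\theta+4w)+(k-1)(2-3q)\cos(2m\theta+2w)\big],\\
\dot Y&=2m(-2q)^k\big[\cos(2m\theta+3w)+\big(k(2-3q)-1+2q\big)\cos(2m\theta+w)\big].
\end{aligned}
$$

At $\varepsilon=0$ we have $W\equiv1$ and $(t,\chi)=(\theta,\rho)$. So (4.6) gives

$$
\begin{aligned}
\dot W&=\frac{\dot Y(\beta)-\dot Y(\alpha)}{\sin\rho}-\tan\rho\,\big(\dot X(\beta)-\dot X(\alpha)\big)\\
&=-8(2k+1)(-2z^2)^k(1-z^2)\sin2mt .
\end{aligned}
$$

Thus $W=1+c(\varepsilon,t)\chi^{2k}+O(\chi^{2k+2})$, where $c(\varepsilon,\cdot)\not\equiv0$ for small $\varepsilon\ne0$. By (2.2),

$$K+1=-k(2k-1)\,c\,\chi^{2k-2}+O(\chi^{2k}).$$

As $k\ge2$, this is not constant. ∎

### 4.4 Main result

**Theorem 4.5.** Let $n\ge3$ and $k\ge2$. There are real-analytic wiedersehen metrics $g$ on $\mathbb R\times S^{n-1}$, arbitrarily $C^\infty$-close to $g_E$, for which the spacetime $(M,z^{-2}g)$ has the following properties.

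(a) It agrees with AdS to order $2k$ at infinity. That is, $g-g_E$ equals $z^{2k}$ times a tensor which is analytic up to and across $\mathscr I$.

(b) Every inextendible null geodesic is complete and achronal, and has both endpoints on $\mathscr I$. All those which start at $p$ end at $\sigma(p)$.

(c) Its causal boundary, with its chronology, is that of AdS. The sets $F_p$ and $P_{\sigma(p)}$ are complementary up to a common horizon.

(d) No nonempty open subset is conformally flat. In particular, the spacetime is not conformal to AdS.

*Proof.* Take the profile of Proposition 4.2, with $\varepsilon\neq0$ small. Its metric depends analytically on $\varepsilon$ and equals $g_E$ at $\varepsilon=0$. It is wiedersehen by Proposition 4.3 and Theorem 3.3.

Assertion (a) follows from (2.1) and Proposition 4.2.

Assertion (b) follows from Theorem 3.3. For completeness, let $r$ be an affine parameter for $g$. Then $\int z^{-2}dr$ is an affine parameter for $z^{-2}g$, and it diverges at both ends because $z$ has a simple zero there.

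Assertion (c) is Proposition 3.4. Assertion (d) follows from Lemmas 4.4 and 2.3(iii), together with analyticity. ∎

**Remark 4.6.** (Scope of the result.)

(1) By (a), the metric $\hat g=z^{-2}g$ satisfies $\operatorname{Ric}+(n-1)\hat g=O(z^{2k})$ in AdS-orthonormal frames. For $2k>n-1$, it has the same mass and boundary stress tensor as AdS. So the counterexamples persist under any definition of "asymptotically AdS" which asks for agreement with AdS to a finite order. We make no claim about smooth examples with contact of infinite order.

(2) The examples necessarily violate the null energy condition. Under that condition, a complete null geodesic without conjugate points has zero tidal curvature [HE, Prop. 4.4.5]. By (b), this would hold for all null geodesics, and it would force constant curvature.

### 4.5 Appendix: de Sitter and Minkowski asymptotics

The same refocusing is visible from spacelike and null boundaries. Here only a smooth conformal completion is asserted, with no prescribed order of fall-off. For $n=3$, non-rigidity in case (i) is due to LeBrun and Mason [LM2].

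**Corollary 4.7.** Let $n\ge3$, and let $g$ be the metric (1.1), with profile $W$. Consider either of the following spacetimes:

(i) the region $\{0<t<\pi\}$, with the metric $g/(W\sin^2t)$;

(ii) the region $\{|t|<\chi+\pi/2\}$, with the metric $g/(\cos t+z)^2$.

They have the conformal boundaries of de Sitter and Minkowski spacetime, respectively. In both, every inextendible null geodesic is achronal, and joins a point $p\in\mathscr I^-$ to $\sigma(p)\in\mathscr I^+$. Neither spacetime is conformally flat.

*Proof.* In (i), the function $\Omega=\sqrt W\sin t$ satisfies $g^{-1}(d\Omega,d\Omega)=-1$ on the two boundary slices. These slices are rotationally symmetric spheres, hence conformally round. The assertion on geodesics is Theorem 3.3.

In (ii), the boundary consists of the light cones of events at the poles, which are the same for $g$ and $g_E$. Radial null geodesics behave as in Minkowski spacetime. The region is $\{v>-\pi/2,\ u<\pi/2\}$, and both $u$ and $v$ increase strictly along a non-radial null geodesic. Since $u\circ\sigma=v+\pi$, a geodesic which enters at $p$ leaves at $\sigma(p)$. It is achronal in between, by Theorem 3.3.

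Both regions contain an open segment of the equator of duration $\pi$. The proof of Theorem 3.5 shows that $K$ is not constant on it. Lemma 2.3(iii) concludes the argument. ∎
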